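\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp Order Conditions for Cartoon Approximation\\ with $\alpha$-Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohs, Keiper, Kutyniok, and Sch\"afer proved that frames of $\alpha$-molecules of sufficiently high order $(L,M,N_1,N_2)$ yield almost optimal approximations of cartoon-like functions of regularity $\beta=1/\alpha\in(1,2]$. We show that the orders with this property are precisely those with $\min\{L,M,N_1+N_2\}\ge3$. For parabolic scaling, the order $(7,8,4,7)$ can thus be lowered to $(3,3,0,3)$, and no further. More generally, we determine the exact approximation exponent guaranteed by each order with $N_1+N_2\ge1$, for all $\alpha\in[0,1]$ and $\beta>1$. The upper bound loses only a power of $\log N$, and the extremal systems are Parseval frames. The consistency hypothesis can be deleted if the molecules are bounded below in norm and $N_1\ge1$. Finally, approximation by the frame elements themselves, known for tight frames, can fail completely for frames which are arbitrarily close to tight.
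\end{abstract}

\section{Introduction}

The standard test for a directional representation system is the class $\cE^\beta(\R^2)$ of cartoon-like functions, which are $C^\beta$ away from a piecewise $C^\beta$ curve. For $\beta\in(1,2]$, no dictionary searched to polynomial depth has a squared $N$-term error decaying with a better power than $N^{-\beta}$ on this class \cite{Don01,GKKScurve}. Up to logarithms, this benchmark is reached by curvelets \cite{CD04} and shearlets \cite{GL07,KL11} if $\beta=2$, and by $\alpha$-curvelets with $\alpha=1/\beta$ in general \cite{GKKScurve}.

The framework of {\em $\alpha$-molecules} of Grohs, Keiper, Kutyniok, and Sch\"afer \cite{GKKS}, which extends the parabolic molecules of \cite{GK14}, explains this common behavior. It describes a system by a parametrization and by an order $(L,M,N_1,N_2)$, where $L$ measures spatial decay, $M$ vanishing moments, and $N_1,N_2$ smoothness. Its main approximation result \cite[Thms.~5.11, 5.12]{GKKS} concerns $\alpha=1/\beta$ and frames whose parametrization is $(\alpha,k)$-consistent with that of $\alpha$-curvelets. If
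\begin{equation}\label{eq:old}
L,N_2\ge k(1+\beta),\qquad M\ge\tfrac{3k}{2}(1+\beta)+\tfrac{\alpha-3}{2},\qquad N_1\ge\tfrac k2(1+\beta)+\tfrac{1+\alpha}{2},
\end{equation}
then keeping the $N$ largest frame coefficients and reconstructing with a dual frame gives
\begin{equation}\label{eq:opt}
\|f-f_N\|_2^2\lesssim N^{-\beta+\varepsilon}\qquad\text{for all }f\in\cE^\beta(\R^2),\ \varepsilon>0 .
\end{equation}
Curvelet and shearlet parametrizations are consistent for $k>2$. For $\beta=2$, condition \eqref{eq:old} then asks for the order $(7,8,4,7)$.

\subsection{Towards Sharp Conditions}

Later work developed this theory in several directions. Flinth and Sch\"afer \cite{FS16} treated higher dimensions. Sch\"afer \cite{Sch16} showed that thresholding with $\alpha$-curvelets cannot beat $N^{-1/\max\{\alpha,1-\alpha\}}$ on curved edges. Voigtlaender and Pein \cite{VP17} pointed out that, for a non-tight frame, \eqref{eq:opt} is a statement about a dual system of which little is known. They removed the dual for finely sampled $\alpha$-shearlet systems with good generators. To our knowledge, the conditions on the system in this literature are sufficient ones only. This leaves four questions.
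\begin{itemize}
\item[(Q1)] Which orders guarantee \eqref{eq:opt}?
\item[(Q2)] Which rate is guaranteed by a lower order?
\item[(Q3)] Is a hypothesis on the parametrization needed?
\item[(Q4)] Is tightness needed if one wants to approximate by the molecules themselves?
\end{itemize}

\subsection{The Exact Rate of $\alpha$-Molecules}

For $\alpha\in[0,1]$ and $\beta>1$ we put
\begin{equation}\label{eq:exponents}
d=\max\Big\{\alpha,\frac{2}{\min\{\beta,2\}}-\alpha\Big\},\qquad
r_1=\frac1{2-\alpha},\qquad r_2=\frac{3-2\alpha}{2-\alpha},\qquad r_3=\frac{5-4\alpha}{2-\alpha}.
\end{equation}
With an order satisfying $N_1+N_2\ge1$ we associate $K=\min\{M,N_1+N_2,3\}$ and
\begin{equation}\label{eq:rstar}
r^*=\begin{cases}\min\{1/d,\ L-1,\ r_K\}&\text{if }L\ge2\text{ and }M\ge1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:main}, answers (Q2). Every frame of this order with a consistent parametrization satisfies
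\[
\|f-f_N\|_2^2\lesssim N^{-r^*}(\log N)^{13},
\]
and there is a Parseval frame of this order for which no exponent above $r^*$ is possible. In the classical case $\alpha=\frac12$, $\beta=2$, the values of $r^*$ are as follows.
\[
\begin{array}{c|ccc}
 &K=1&K=2&K=3\\ \hline
L=2&2/3&1&1\\
L\ge3&2/3&4/3&2
\end{array}
\]
Theorem~\ref{thm:orders} answers (Q1) and (Q3). For $\alpha=1/\beta$, an order guarantees \eqref{eq:opt} if and only if
\begin{equation}\label{eq:three}
L\ge3,\qquad M\ge3,\qquad N_1+N_2\ge3 .
\end{equation}
For frames bounded below in norm, consistency can then be dropped if and only if $N_1\ge1$. Theorem~\ref{thm:tight} shows that the answer to (Q4) is yes.

Two points remain open. For the degenerate orders with $N_1=N_2=0$, which impose no frequency decay, we show that \eqref{eq:opt} can fail but do not determine the exact rate. Moreover, the exponent $13$ is not optimized; for $\alpha$-curvelets with $\alpha=1/\beta$, the exponent $1+\beta$ is known \cite{GKKScurve}.

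Our upper bound does not pass through a cross-Gramian. We show instead that a molecule is essentially a sum of $K$-th derivatives of bump functions with the same spatial decay as the molecule itself. The proof uses Whitney's method of averaging Taylor polynomials \cite{Whi34}. Green's formula then turns frame coefficients into line integrals along the edge. We sort these by their angle with the edge, as in \cite{CD04,KL11}, and use C\'ordoba's $L^2$ argument \cite{Cor77} for the rates below $1$.

\subsection{Expected Impact}

\begin{itemize}
\item {\em Construction of Frames:} No smoothness is needed in the oscillating direction. Consider a cone-adapted $\alpha$-shearlet frame with compactly supported generators $\phi$ and $\psi_1\otimes\psi_2$. By \cite[Prop.~3.11(iii)]{GKKS}, it has order $(3,3,0,3)$ if $\phi$ and $\psi_2$ are $C^3$ and $\psi_1$ is merely continuous with six vanishing moments. In comparison, the direct proof for $\beta=2$ in \cite{KL11}, which gives the factor $(\log N)^3$, assumes Fourier decay of order four in both variables.
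\item {\em Approximation Theory:} Formula \eqref{eq:rstar} gives the cost of lowering each control parameter. Theorem~\ref{thm:tight} shows that a result like that of \cite{VP17} cannot follow from the order and the frame bounds of a non-tight system alone.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:examples} presents the frames which limit the rate, and Section~\ref{sec:analysis} contains the estimates for the frame coefficients. The approximation theorems are derived in Section~\ref{sec:approx}. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{The Setting}\label{sec:setting}

We use $\hat f(\eta)=\int f(x)e^{-2\pi ix\cdot\eta}dx$ and $\br{x}=(1+|x|^2)^{1/2}$. Constants implied by $\lesssim$ and $\asymp$ may depend on the system and on $f$, but not on indices, scales, or thresholds. Results of \cite{GKKS} are numbered as in the arXiv version.

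\subsection{$\alpha$-Molecules and $\alpha$-Curvelets}

Fix $\alpha\in[0,1]$. Let $A_s=\mathrm{diag}(s,s^\alpha)$, and let $R_\theta$ be the rotation by $\theta$. Whenever a scale $s$ is under consideration, we write $\delta=s^{\alpha-1}$. A {\em parametrization} assigns to each $\lambda\in\Lambda$ a scale $s_\lambda>0$, an angle $\theta_\lambda$ modulo $\pi$, and a position $x_\lambda\in\R^2$. It defines the unitary operators
\[
U_\lambda g(x)=s_\lambda^{(1+\alpha)/2}g\big(A_{s_\lambda}R_{\theta_\lambda}(x-x_\lambda)\big).
\]
As in \cite[Thm.~4.2]{GKKS}, on which \eqref{eq:opt} rests, we always assume $\inf_\lambda s_\lambda>0$.

\begin{definition}[\cite{GKKS}]
Let $L,M,N_1,N_2\in\N_0\cup\{\infty\}$. The functions $m_\lambda=U_\lambda g^{(\lambda)}\in L^2(\R^2)$ are {\em $\alpha$-molecules of order $(L,M,N_1,N_2)$} if $\hat g^{(\lambda)}\in C^L$ and, with $s=s_\lambda$,
\begin{equation}\label{eq:mol}
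|\partial^\rho\hat g^{(\lambda)}(\xi)|\lesssim\min\{1,s^{-1}+|\xi_1|+\delta|\xi_2|\}^M\br{\xi}^{-N_1}\br{\xi_2}^{-N_2},\qquad|\rho|\le L .
\end{equation}
An infinite entry means that every finite value is allowed.
\end{definition}

Raising all scales below $1$ to $1$ changes only the constants, so we assume $s_\lambda\ge1$. The frequency $\eta$ of $m_\lambda$ corresponds to the frequency $\xi=A_s^{-1}R_{\theta_\lambda}\eta$ of its {\em generator} $g^{(\lambda)}$, and $|\xi_1|+\delta|\xi_2|\asymp|\eta|/s$. Hence the first factor in \eqref{eq:mol} imposes no restriction where $|\eta|\gtrsim s$, or if $s=1$.

The {\em grid} $\cG$ consists of all $\mu=(j,\ell,k)$ with $j\in\N_0$, $0\le\ell<\nu_j:=2^{\lfloor j(1-\alpha)\rfloor}$, and $k\in\Z^2$. It is parametrized by
\[
s_\mu=2^j,\qquad\theta_\mu=\theta_{j,\ell}=\pi\ell/\nu_j,\qquad x_\mu=R_{\theta_\mu}^{-1}A_{2^j}^{-1}k .
\]
In connection with an index $j$ we write $s=2^j$, so that $\nu_j\asymp1/\delta$. If $\supp\hat g\subset[-\frac12,\frac12]^2$ and $\hat g$ is bounded, Parseval's identity for Fourier series gives
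\begin{equation}\label{eq:sampling}
\sum_{k\in\Z^2}|\ip{f}{U_{j,\ell,k}\,g}|^2=\int|\hat f(\eta)|^2\,|\hat g(A_s^{-1}R_{\theta_{j,\ell}}\eta)|^2\,d\eta .
\end{equation}
The {\em $\alpha$-curvelets} $\psi_\mu=U_\mu g_{j,\ell}$, $\mu\in\cG$, form a Parseval frame of $\alpha$-molecules of order $(\infty,\infty,\infty,\infty)$, see \cite[Def.~2.2, Prop.~3.3]{GKKS}. The functions $\hat g_{j,\ell}$ are supported in $[-\frac12,\frac12]^2$ and have uniformly bounded derivatives of each order. For $j\ge1$, the window $\hat g_{j,\ell}(A_s^{-1}R_{\theta_{j,\ell}}\eta)$ vanishes unless $s/2\le8\pi|\eta|\le2s$ and $\eta$ makes an angle of at most $3\pi/(4\nu_j)$ with the line through $R_{\theta_{j,\ell}}^{-1}e_1$. It is at least $8^{-1/2}$ if $3s/4\le8\pi|\eta|\le3s/2$ and this angle is at most $\pi/(2\nu_j)$. In particular, $\inf_\mu\|\psi_\mu\|_2>0$.

\subsection{Relatively Separated Parametrizations}\label{subsec:sep}

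Put $s_0=\min\{s_\lambda,s_\mu\}$, $z=x_\lambda-x_\mu$, and $\Theta=1+s_0^{2(1-\alpha)}|\theta_\lambda-\theta_\mu|^2$. The index distance of \cite{GKKS} is
\[
\omega_\alpha(\lambda,\mu)=\max\Big\{\frac{s_\lambda}{s_\mu},\frac{s_\mu}{s_\lambda}\Big\}\Big(\Theta+s_0^{2\alpha}|z|^2+\Theta^{-1}s_0^2\,|z\cdot R_{\theta_\lambda}^{-1}e_1|^2\Big).
\]
Two parametrizations are {\em $(\alpha,k)$-consistent} if the matrix $(\omega_\alpha(\lambda,\mu)^{-k})$ has bounded row and column sums. We shall only need the following consequence, in which $k$ no longer appears.

\begin{definition}
An index $\lambda$ is {\em attached} to $\mu=(j,\ell,k)\in\cG$ if $2^j\le s_\lambda<2^{j+1}$, $\theta_\lambda\in[\theta_\mu,\theta_\mu+\pi/\nu_j)$ modulo $\pi$, and $A_{2^j}R_{\theta_\mu}x_\lambda\in k+[0,1)^2$. A parametrization is {\em relatively separated} if the number of indices attached to a grid point is uniformly bounded.
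\end{definition}

Each $\lambda$ is attached to exactly one $\mu$, and then $\omega_\alpha(\lambda,\mu)\lesssim1$. Hence $(\alpha,k)$-consistency with $\cG$, for any $k>0$, implies relative separation. Moreover, the matrix $A_{s_\lambda}R_{\theta_\lambda-\theta_\mu}A_{2^j}^{-1}$ has bounded entries and determinant $\asymp1$. Therefore
\begin{equation}\label{eq:snap}
U_\mu^{-1}U_\lambda g=|\det T_\lambda|^{1/2}\,g\circ T_\lambda,
\end{equation}
where $T_\lambda$ stays in a compact set of invertible affine maps.

\begin{lemma}\label{lem:auto}
Let $(m_\lambda)$ be a frame of $\alpha$-molecules with $L\ge1$, $N_1\ge1$, $N_1+N_2\ge2$, and $c:=\inf_\lambda\|m_\lambda\|_2>0$. Then its parametrization is relatively separated.
\end{lemma}

\begin{proof}
The functions $\hat g^{(\lambda)}$ and their gradients are dominated by a multiple of $\br{\xi}^{-1}\br{\xi_2}^{-1}\in L^2$. By the Kolmogorov--Riesz theorem and \eqref{eq:snap}, the functions $U_\mu^{-1}m_\lambda$, with $\lambda$ attached to $\mu$, form a relatively compact subset of $L^2$. Cover it by finitely many balls of radius $c/4$. If $n$ indices attached to the same $\mu$ belong to one ball, any two of them satisfy $|\ip{m_\lambda}{m_{\lambda'}}|\ge\frac c2\|m_\lambda\|_2$. Hence $nc^2/4$ is at most the upper frame bound.
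\end{proof}

\subsection{Model Situation}

For $\beta>1$, the class $\cE^\beta(\R^2)$ consists of all $f=f_0+f_1\chi_B$, where $f_0,f_1\in C^\beta(\R^2)$ are supported in $[0,1]^2$, and $B\subset[0,1]^2$ is a Jordan domain bounded by finitely many regular $C^\beta$ arcs. Corners are allowed. Given a frame $(m_\lambda)$ and a dual frame $(\tilde m_\lambda)$, we obtain $f_N$ by keeping the terms with the $N$ largest coefficients in $f=\sum_\lambda\ip f{m_\lambda}\tilde m_\lambda$. A Parseval frame is used as its own dual unless stated otherwise.

The exponents \eqref{eq:exponents} satisfy
\begin{equation}\label{eq:rK}
s^{2-\alpha}\big(\delta^Ks^{-(1+\alpha)/2}\big)^p=s^{(2-\alpha)(1-p(1+r_K)/2)},\qquad K=1,2,3,
\end{equation}
as well as $\frac12\le r_1\le1\le r_2\le\frac32$ and $\frac12\le1/d\le\min\{1/\alpha,\beta,2\}\le r_3$.

\section{Examples of Extremal Frames}\label{sec:examples}

By a {\em grid frame} we mean a Parseval frame of $\alpha$-molecules whose parametrization takes its values in $\cG$, with bounded multiplicity. By \cite[Thm.~5.7]{GKKS}, such a parametrization is $(\alpha,k)$-consistent with $\cG$ for every $k>2$. We say that $f$ has {\em sparsity at most $r$} in a system if, for each $p<2/(1+r)$, its coefficient sequence does not belong to $\ell^p$.

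There is one example for each restriction in \eqref{eq:rstar}. The constructions are carried out in Subsection~\ref{subsec:proofexamples}.

\begin{prop}\label{prop:examples}
Let $\alpha\in[0,1]$ and $\beta>1$. In each of the following cases there is a grid frame of the stated order in which some $f\in\cE^\beta(\R^2)$ has sparsity at most $r$.
\begin{itemize}
\item[(i)] Order $(\infty,\infty,\infty,\infty)$ and $r=1/d$.
\item[(ii)] Order $(L,\infty,\infty,\infty)$ with $L\in\N_0$, and $r=\max\{L-1,0\}$.
\item[(iii)] Order $(\infty,0,\infty,\infty)$ and $r=0$.
\item[(iv)] Order $(\infty,K,\infty,\infty)$ and $r=r_K$, where $K\in\{1,2\}$ and $\alpha<1$.
\item[(v)] Order $(\infty,\infty,K,0)$ and $r=r_K$, where $K\in\{1,2\}$ and $\alpha<1$.
\end{itemize}
\end{prop}

In a redundant frame, slow decay of the coefficients need not cause a large error, because the discarded terms may cancel. The next lemma prevents such cancellation.

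\begin{lemma}\label{lem:signs}
Suppose that $f\in L^2(\R^2)$ has sparsity at most $r$ in a grid frame $(m_\lambda)$. Then there is a grid frame of the same order, bounded below in norm, for which $\limsup_N N^{r'}\|f-f_N\|_2^2=\infty$ for all $r'>r$.
\end{lemma}

\begin{proof}
Partition $\Z^2$ into triples $\{k,k+k_0e_1,k+2k_0e_1\}$, and group the curvelets with equal $(j,\ell)$ accordingly. For a large fixed $k_0$, the Gram matrices of these triples are uniformly positive definite. A combination of a triple with a unit coefficient vector is therefore bounded below in norm, and it is a molecule of infinite order at each of the three grid points.

Let $n$ bound the multiplicity of $(m_\lambda)$, and take $3n$ copies of the curvelet frame, multiplied by $(3n)^{-1/2}$. Give each $\lambda$ a triple of its own which contains its grid point. Apply to this triple a unitary $3\times3$ matrix such that one of the new elements, $z_\lambda$, is orthogonal to both $f$ and $m_\lambda$. This yields a grid frame $Z$. The union of $Z$ and $(m_\lambda)$, multiplied by $2^{-1/2}$, is a Parseval frame. It remains one if we replace each pair $2^{-1/2}m_\lambda$, $2^{-1/2}z_\lambda$ by
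\[
10^{-1/2}(2m_\lambda+\sigma_\lambda z_\lambda),\qquad10^{-1/2}(m_\lambda-2\sigma_\lambda z_\lambda),\qquad\sigma_\lambda\in\{\pm1\}.
\]
The result is a grid frame of the given order which is bounded below in norm.

The coefficients of $f$ for the new pair are $2c_\lambda$ and $c_\lambda$, where $c_\lambda=10^{-1/2}\ip f{m_\lambda}$. Thus no coefficient depends on the signs. Let $N(i)$ be the number of all coefficients of modulus greater than $2^{-i}$, and let $\Lambda_i=\{\lambda:|c_\lambda|\le2^{-i}<2|c_\lambda|\}$. If both members of a pair are kept, $z_\lambda$ cancels. Hence
\[
f-f_{N(i)}=w_i-\frac2{\sqrt{10}}\sum_{\lambda\in\Lambda_i}\sigma_\lambda c_\lambda z_\lambda
\]
with $w_i$ independent of all signs. By averaging, some choice of the signs in $\Lambda_i$ gives $\|f-f_{N(i)}\|_2^2\gtrsim4^{-i}\#\Lambda_i$. The sets $\Lambda_i$ are disjoint, so we can make these choices for all $i$ at once. Since $N(i)\ge\#\Lambda_i$, a bound $\|f-f_N\|_2^2\lesssim N^{-r'}$ would give $\#\Lambda_i\lesssim2^{2i/(1+r')}$. Then $(c_\lambda)\in\ell^p$ for all $p>2/(1+r')$, which is impossible for $r'>r$.
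\end{proof}

\section{Analysis of the Frame Coefficients}\label{sec:analysis}

In this section we fix $L\in\{2,3\}$ and $K\in\{1,2,3\}$. Since $\br{\xi_2}\le\br{\xi}$, molecules of order $(L,M,N_1,N_2)$ with $\min\{M,N_1+N_2\}\ge K$ also have the order $(L,K,0,K)$, and only this will be used.

Choose $0\le\varphi\in C_c^\infty((-1,1)^2)$ with $\sum_{n\in\Z^2}\varphi(\cdot-n)=1$. For an integer $X\ge2$, define the truncation $g^X$ of $g$ by $\widehat{g^X}=\hat g\sum_{|n|_\infty\le X}\varphi(\cdot-n)$. Taking $K$ antiderivatives of a function usually costs $K$ powers of decay. The following result, proved in Subsection~\ref{subsec:proofstructure}, shows that for a molecule it costs none.

\begin{prop}\label{prop:structure}
Let $s\ge1$, and let $g$ satisfy \eqref{eq:mol} with the order $(L,K,0,K)$. Then
\[
g^X=s^{-K}P_0+\partial_1^KP_1+\delta^K\partial_2^KP_2
\]
with smooth functions $P_i$ such that $|\partial^\rho P_i(y)|\lesssim(\log X)^2\br{y}^{-L}$ for $|\rho|\le K-1$.
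\end{prop}

This allows us to dominate all molecules at once by compactly supported test functions.

\begin{definition}
For $\mu=(j,\ell,k)\in\cG$, the {\em local coefficient} of $f$ is $\Omega_\mu(f)=\sup|\ip f{U_\mu DP}|$. The supremum is taken over all $P\in C_c^\infty((-1,1)^2)$ with $\|P\|_{C^{K-1}}\le1$ and all operators
\begin{equation}\label{eq:ops}
D\in\{s^{-K}\}\cup\{\delta^i\partial_1^{K-i}\partial_2^i:0\le i\le K\}.
\end{equation}
It depends only on the values of $f$ in the rectangle $Q_\mu=x_\mu+R_{\theta_\mu}^{-1}A_s^{-1}(-1,1)^2$.
\end{definition}

\begin{cor}\label{cor:dominate}
Let $(m_\lambda)$ be an $L^2$-bounded system of $\alpha$-molecules of order $(L,K,0,K)$, and let $f\in\cE^\beta(\R^2)$. If $\lambda$ is attached to $\mu=(j,\ell,k)$, then, for all integers $X\ge2$,
\[
|\ip f{m_\lambda}|\lesssim X^{-1/2}+(\log X)^2\sum_{n\in\Z^2}\br{n}^{-L}\,\Omega_{j,\ell,k+n}(f).
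\]
\end{cor}

\begin{proof}
Put $m_\lambda^X=U_\lambda(g^{(\lambda)})^X$. The difference $m_\lambda-m^X_\lambda$ is bounded in $L^2$ and has its spectrum in $\{|\eta|\ge X\}$. As $f$ is bounded and of bounded variation, $\|f(\cdot+z)-f\|_2^2\lesssim|z|$, and so $\int_{|\eta|\ge X}|\hat f|^2\lesssim X^{-1}$. This accounts for the first term.

Under $U_\lambda$, the operators $\partial_1$ and $s_\lambda^{\alpha-1}\partial_2$ become $s_\lambda^{-1}$ times the derivatives in two orthogonal unit directions. The same holds for $U_\mu$. Proposition~\ref{prop:structure} and \eqref{eq:snap} therefore give $m_\lambda^X=\sum_DU_\mu DP_D$, with $D$ as in \eqref{eq:ops} and with the same bounds for $P_D$ as for the $P_i$. Now write $P_D=\sum_n\varphi(\cdot-n)P_D$ and use $U_{j,\ell,k}[P(\cdot-n)]=U_{j,\ell,k+n}P$.
\end{proof}

It remains to estimate the local coefficients. This is done in Subsection~\ref{subsec:prooflocal}, with the following outcome.

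\begin{theorem}\label{thm:local}
Let $\beta\in(1,2]$, $f\in\cE^\beta(\R^2)$, $\frac12\le r\le\min\{1/d,r_K\}$, and $p=2/(1+r)$. Then, for all $j\in\N_0$,
\[
\sum_{\ell,k}\Omega_{j,\ell,k}(f)^p\lesssim1+j\qquad\text{and}\qquad\sum_{\ell,k}\Omega_{j,\ell,k}(f)^2\lesssim(1+j)2^{-j}.
\]
\end{theorem}

\section{Sparse Approximations}\label{sec:approx}

\subsection{The Rate Guaranteed by an Order}

\begin{theorem}\label{thm:main}
Let $\alpha\in[0,1]$ and $\beta>1$. Let $(L,M,N_1,N_2)$ be an order with $N_1+N_2\ge1$, and define $r^*$ by \eqref{eq:rstar}.
\begin{itemize}
\item[(i)] Let $(m_\lambda)$ be a frame of $\alpha$-molecules of this order with a relatively separated parametrization. Then, for each dual frame and each $f\in\cE^\beta(\R^2)$,
\[
\|f-f_N\|_2^2\lesssim N^{-r^*}(\log N)^{13},\qquad N\ge2 .
\]
\item[(ii)] There are a grid frame of this order, bounded below in norm, and $f\in\cE^\beta(\R^2)$ such that
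\[
\limsup_{N\to\infty}N^r\|f-f_N\|_2^2=\infty\qquad\text{for all }r>r^* .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $(c_n^*)$ be the non-increasing rearrangement of $(|\ip f{m_\lambda}|)$. The upper bound of the dual frame gives $\|f-f_N\|_2^2\lesssim\sum_{n>N}(c_n^*)^2$, which settles the case $r^*=0$. Otherwise we may assume $\beta\le2$ and $L\in\{2,3\}$, since this does not change $r^*$. We have $\frac12\le r^*\le2$. Put $p=2/(1+r^*)$ and $q=\min\{p,1\}$, so that $q\ge\frac23$ and $Lq\ge2$.

For small $\varepsilon>0$, apply Corollary~\ref{cor:dominate} with $X=\lceil\varepsilon^{-4}\rceil$. By the Cauchy--Schwarz inequality and the second estimate of Theorem~\ref{thm:local}, the terms with $|n|>X$ contribute $O(X^{-1}\log^2X)$. For the same reason, the entire right-hand side is $O(X^{-1/3}\log^2X)$ if $2^j>X$. These quantities and $X^{-1/2}$ are $o(\varepsilon)$. Hence $|\ip f{m_\lambda}|>\varepsilon$ implies
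\[
2^j\le X\qquad\text{and}\qquad(\log X)^2\sum_{|n|\le X}\br{n}^{-L}\Omega_{j,\ell,k+n}(f)\gtrsim\varepsilon .
\]
The norm on $\ell^p(\Z^2)$ of the convolution with $(\br n^{-L})_{|n|\le X}$ is at most the $\ell^q$-norm of this sequence, which is $\lesssim(\log X)^{3/2}$. Relative separation, Chebyshev's inequality, and the first estimate of Theorem~\ref{thm:local} now give
\[
\#\{\lambda:|\ip f{m_\lambda}|>\varepsilon\}\lesssim\varepsilon^{-p}(\log X)^{7p/2}\sum_{2^j\le X}(1+j)\lesssim\Big(\varepsilon^{-1}\log^{13/2}(1/\varepsilon)\Big)^p,
\]
where we used $2\le3p$. Thus $c_n^*\lesssim n^{-1/p}(\log n)^{13/2}$ for $n\ge2$, and summing the squares proves (i).

(ii) We have $r_3\ge1/d$, and $r_1=r_2=1/d$ if $\alpha=1$. Moreover, the order $(\infty,\infty,K,0)$ implies the order $(\infty,\infty,N_1,N_2)$ whenever $N_1+N_2=K$. Hence one of the cases of Proposition~\ref{prop:examples} provides a grid frame of the given order in which some cartoon has sparsity at most $r^*$. Apply Lemma~\ref{lem:signs}.
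\end{proof}

\subsection{Optimality Result}

We now return to the situation of \cite[Thms.~5.11, 5.12]{GKKS}. Call a frame {\em almost optimal} if \eqref{eq:opt} holds for each of its dual frames.

\begin{theorem}\label{thm:orders}
Let $\beta\in(1,2]$, $\alpha=1/\beta$, and let $(L,M,N_1,N_2)$ be any order.
\begin{itemize}
\item[(i)] All frames of $\alpha$-molecules of this order with a relatively separated parametrization are almost optimal if and only if \eqref{eq:three} holds.
\item[(ii)] All frames of $\alpha$-molecules of this order with $\inf_\lambda\|m_\lambda\|_2>0$, consistent or not, are almost optimal if and only if \eqref{eq:three} holds and $N_1\ge1$.
\end{itemize}
In the positive cases, $\|f-f_N\|_2^2\lesssim N^{-\beta}(\log N)^{13}$. In the negative cases, \eqref{eq:opt} fails for a Parseval frame, which in (i) is $(\alpha,k)$-consistent with $\cG$ for all $k>2$.
\end{theorem}

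\begin{proof}
Here $1/d=\beta$, so \eqref{eq:three} gives $r^*=\beta$. Sufficiency follows from Theorem~\ref{thm:main}(i), combined with Lemma~\ref{lem:auto} in case (ii).

Suppose that \eqref{eq:three} fails. If $N_1=N_2=0$, raise $N_1$ to $1$, which only shrinks the class of frames. Then $r^*\le r_2$, and $r_2<\beta$ because $2-\alpha-\alpha(3-2\alpha)=2(1-\alpha)^2>0$. Theorem~\ref{thm:main}(ii) provides a counterexample for both (i) and (ii).

Finally, let $N_1=0$ in (ii). Theorem~\ref{thm:main}(ii), applied with the scaling parameter $0$, gives a Parseval frame of $0$-molecules of infinite order, bounded below in norm, whose rate is at most $\beta/2$. Reassign the scale $1$ to all its elements. The new generators have the Fourier transforms $s_\lambda^{-1/2}\hat g^{(\lambda)}(\xi_1/s_\lambda,\xi_2)$. So this is a frame of $\alpha$-molecules of order $(\infty,\infty,0,\infty)$ which is not almost optimal.
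\end{proof}

\subsection{The Role of Tightness}

For a tight frame, $f_N$ is a combination of $N$ molecules. Our last result, proved in Subsection~\ref{subsec:prooftight}, shows that without tightness there may be no good combination of this kind, however its terms and coefficients are chosen.

\begin{theorem}\label{thm:tight}
Let $\alpha\in[0,1)$, $0<c<1$, and $r>0$. There are a frame $(m_\mu)_{\mu\in\cG}$ of $\alpha$-molecules of order $(\infty,\infty,\infty,\infty)$ with frame bounds $(1\mp c)^2$ and a function $f\in C_c^\infty((0,1)^2)$ such that
\[
\limsup_{N\to\infty}\ N^r\inf\Big\{\Big\|f-\sum_{\mu\in F}a_\mu m_\mu\Big\|_2^2:\#F\le N,\ a_\mu\in\mathbb C\Big\}=\infty .
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:examples}}\label{subsec:proofexamples}

Let $B_0$ be the disc of radius $\frac14$ about $(\frac12,\frac12)$. The function $|\hat\chi_{B_0}|$ is radial, and the asymptotics of the Bessel function $J_1$ give
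\begin{equation}\label{eq:disc}
\int_{t\le|\eta|\le2t}|\hat\chi_{B_0}|^2\,d\eta\gtrsim t^{-1},\qquad t\ge\tfrac1{100}.
\end{equation}
We repeatedly use $\sum|c_\mu|^p\ge(\sup|c_\mu|)^{p-2}\sum|c_\mu|^2$ for $p<2$.

\subsubsection{Part (i)}

We use the $\alpha$-curvelet frame. If $\beta\ge2$ or $\alpha\ge1/\beta$, then $d=\max\{\alpha,1-\alpha\}$, and the statement is essentially Sch\"afer's bound \cite{Sch16}. We include the short argument. For $c_\mu=\ip{\chi_{B_0}}{\psi_\mu}$ we have $|c_\mu|\lesssim s^{-(1+\alpha)/2}$. By \eqref{eq:sampling} and \eqref{eq:disc}, $\sum_k|c_{j,\ell,k}|^2\gtrsim s^{\alpha-2}$ for $j\ge1$ and every $\ell$. Using also $\|\cdot\|_{\ell^p}\ge\|\cdot\|_{\ell^2}$ for each $\ell$, we get
\[
\sum_{\ell,k}|c_{j,\ell,k}|^p\gtrsim\max\big\{s^{\alpha-p(1+\alpha)/2},\ s^{1-\alpha-p(2-\alpha)/2}\big\}=s^{d-p(1+d)/2}.
\]
This is unbounded for $p<2/(1+1/d)$.

Now let $\beta<2$ and $\alpha<1/\beta$, so that $d=2/\beta-\alpha$. Let $e\not\equiv0$ be smooth and $1$-periodic, vanishing near $\Z$, with $e\le0$ and $|e'|\le\frac12$. For large $j$ put $h=s^{-1/\beta}$, and choose disjoint intervals $I_j\subset[\frac13,\frac23]$ of length $\asymp j^{-2}$ with endpoints in $h\Z$, such that $I_{j+1}$ lies to the left of $I_j$. Let $E(x_2)=s^{-1}e(x_2/h)$ on $I_j$, and $E=0$ elsewhere. The pieces have disjoint supports and uniformly bounded $C^\beta$-norms, so $E\in C^\beta$. Let $f$ be the indicator function of $\{\frac14<x_2<\frac34,\ \frac14<x_1<\frac12+E(x_2)\}$.

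Fix a large integer $q$. For real $\phi\in C_c^\infty(\R)$ put $\Psi(\sigma)=\int\phi^{(q)}(e(y)-\sigma y)\,dy$. If $Y$ is the inverse of $y\mapsto e(y)-y$, then $\Psi(1)=\int\phi^{(q)}|Y'|$. As $|Y'|$ is periodic and non-constant, we can choose $\phi$ with $\Psi(1)\ne0$. Then $|\Psi|\gtrsim1$ on a small interval about $1$. Let $\sigma$ run through the multiples of $hs^\alpha$ in this interval, and let $nh$, $n\in\Z$, run through the middle half of $I_j$. With $\zeta\in C_c^\infty((-\frac1{20},\frac1{20}))$ equal to $1$ near $0$, define
\[
b_{j,\sigma,n}(x)=s^{(1+\alpha)/2}\,\phi^{(q+1)}\big(s(x_1-\tfrac12)-\sigma(x_2/h-n)\big)\,\zeta\big(s^\alpha(x_2-nh)\big).
\]
To compute $\ip f{b_{j,\sigma,n}}$, integrate first in $x_1$. This produces $\phi^{(q)}(sE(x_2)-\sigma(x_2/h-n))$. Since $E\le0$, and since $|sE|\lesssim1$ on $I_j$ and to its left, this function vanishes unless $|x_2-nh|\lesssim h$. As $hs^\alpha\to0$, we obtain for large $j$
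\[
\ip f{b_{j,\sigma,n}}=s^{(\alpha-1)/2}h\,\Psi(\sigma)=s^{-(1+d)/2}\Psi(\sigma).
\]
There are $\asymp j^{-2}h^{-2}s^{-\alpha}=j^{-2}s^d$ pairs $(\sigma,n)$. Thus $f$ has sparsity at most $1/d$ in this system.

Let $\mu$ be the grid point to which $(s,\arctan\frac{\sigma}{sh},(\frac12,nh))$ is attached. Each $\mu$ occurs boundedly often, because the slopes $\sigma/(sh)$ are $\delta$-separated, and for a fixed slope the centers are $\asymp s^{-1}$-separated in the normal direction. Furthermore, $b_{j,\sigma,n}=(s^{-1}\partial_{x_1})^{q+1}U_\mu P$ with $P$ in a bounded subset of $C_c^\infty$. So these functions are molecules of order $(q',q',\infty,\infty)$ whenever $2q'\le q$. By \cite[Thm.~4.2]{GKKS}, two systems of sufficiently high finite order have a cross-Gramian bounded by a multiple of $\omega_\alpha^{-6}$. By $(\alpha,3)$-consistency, for large $q$ the cross-Gramian of $(b_{j,\sigma,n})$ and $(\psi_\mu)$ has rows and columns bounded in $\ell^{1/2}$. It is therefore bounded on $\ell^p$ for $p\ge\frac12$. As it maps $(\ip f{\psi_\mu})$ to $(\ip f{b_{j,\sigma,n}})$, the function $f$ has sparsity at most $1/d$ in the curvelet frame as well.

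\subsubsection{Part (ii)}

Choose a curvelet $\psi$ with $\ip{\chi_{B_0}}\psi\ne0$. Let $a_k=c\br k^{-\max\{L,1\}}/\log(2+|k|)$, with $c$ such that $\sum_{k\in\Z^2}a_k^2=1$. In the curvelet frame, replace $\psi$ by the functions $a_k\psi$, placed at the grid points $(0,0,k)$. Their generators $a_k\psi(\cdot+k)$ have the order $(L,\infty,\infty,\infty)$, and $(a_k)\notin\ell^p$ for $p<2/\max\{L,1\}$.

\subsubsection{Parts (iii) and (iv)}

Let $\hat G\in C_c^\infty((-\frac12,\frac12)^2)$ with $0\le\hat G\le1$. For (iii), let $\hat G=1$ near the origin and $a_j=c\,\delta^{1/2}/(1+j)$. For (iv), let $\hat G=1$ on $\{|\xi_1|\le\frac14,\ \frac1{16}\le|\xi_2|\le\frac14\}$, let $\hat G=0$ for $|\xi_2|\le\frac1{32}$, and put $a_j=c\,\delta^K$. In both cases the functions $b_\mu=a_jU_\mu G$, $\mu\in\cG$, have the required order, and we can choose $c>0$ with $\sum_j\nu_ja_j^2\le\frac12$. By \eqref{eq:sampling}, their frame operator $S$ is the Fourier multiplier with symbol
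\[
\Sigma(\eta)=\sum_{j,\ell}a_j^2\,\hat G(A_{2^j}^{-1}R_{\theta_{j,\ell}}\eta)^2\le\tfrac12 .
\]
The $b_\mu$ and the functions $(I-S)^{1/2}\psi_{\mu'}$, $\mu'\in\cG$, together form a Parseval frame.

The latter functions are molecules of infinite order. To see this, let $\mu'$ have the scale $t$. In the frequency variable $\xi$ of its generator, the $(j,\ell)$-th term of $\Sigma$ equals $a_j^2\hat G(T\xi)^2$, where $T=A_s^{-1}R_\vartheta A_t$ and $\vartheta=\theta_{j,\ell}-\theta_{\mu'}$. If $t=1$, then $\|T\|\le1$. If $t>1$ and the support of this term meets the spectrum of $\psi_{\mu'}$, then $t\lesssim s$ and $t|\sin\vartheta|\lesssim s^\alpha+t^\alpha$, so again $\|T\|\lesssim1$. Hence the $\xi$-derivatives of each order of $\Sigma$, and of $(1-\Sigma)^{1/2}$, are uniformly bounded on that spectrum.

For $f=\chi_{B_0}$ we have $|\ip f{b_\mu}|\lesssim a_js^{-(1+\alpha)/2}$. In (iii), \eqref{eq:sampling} gives $\sum_k|\ip f{b_{j,\ell,k}}|^2\gtrsim a_j^2$. Hence $\sum_{\ell,k}|\ip f{b_{j,\ell,k}}|^p\gtrsim(1+j)^{-2}s^{2-p}$, which is unbounded for all $p<2$. In (iv), \eqref{eq:sampling} and \eqref{eq:disc} with $t=s^\alpha/8$ give $\sum_k|\ip f{b_{j,\ell,k}}|^2\gtrsim a_j^2s^{-\alpha}$. Hence
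\[
\sum_{\ell,k}|\ip f{b_{j,\ell,k}}|^p\gtrsim s^{2-\alpha}\big(\delta^Ks^{-(1+\alpha)/2}\big)^p,
\]
which by \eqref{eq:rK} is unbounded for $p<2/(1+r_K)$.

\subsubsection{Part (v)}

Here we place isotropic wavelets along a straight edge and use each of them for many orientations. Let $u,v$ be Schwartz functions on $\R$ with
\[
\|u\|_2=1,\quad\supp\hat u\subset\{1<|\eta_1|<2\},\quad\int_0^\infty u\ne0,\qquad
\supp\hat v\subset(-\tfrac12,\tfrac12),\quad0\le\hat v\le\tfrac12,\quad\hat v(0)>0 .
\]
The functions $u_j(x_1)=s^{1/2}u(s(x_1-\frac14))$ are orthonormal. We only use large $j$, for which $\mathcal L_j=\{\ell:\sin\theta_{j,\ell}\ge\frac12\}$ has $\asymp1/\delta$ elements. For $\ell\in\mathcal L_j$ and $n\in\Z$ put
\[
b_{j,\ell,n}(x)=\delta^{K-1}(\#\mathcal L_j)^{-1/2}\,u_j(x_1)\,s^{1/2}v(sx_2-n).
\]
Place this function at the grid point to which $(s,\theta_{j,\ell},(\frac14,\frac ns))$ is attached. The multiplicity is bounded since $\sin\theta_{j,\ell}\ge\frac12$. The generator $g$ satisfies
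\[
\|\partial^\rho\hat g\|_\infty\lesssim\int\br y^{|\rho|}|g(y)|\,dy\lesssim s^{(1+\alpha)/2}\delta^{K-1/2}s^{-1}=\delta^K .
\]
On its spectrum, $|\eta|\asymp s$ and thus $\br\xi\lesssim1/\delta$. So these functions have the order $(\infty,\infty,K,0)$. For $f=\chi_{[1/4,3/4]^2}$ and $n/s\in[\frac13,\frac23]$ we have $|\ip f{b_{j,\ell,n}}|\asymp\delta^{K-1/2}s^{-1}=\delta^Ks^{-(1+\alpha)/2}$. There are $\asymp s^{2-\alpha}$ such pairs $(\ell,n)$, so $f$ has sparsity at most $r_K$ by \eqref{eq:rK}.

Let $S$ be the frame operator of this system. As before, we complete it to a Parseval frame by the functions $(I-S)^{1/2}\psi_\mu$, and have to check their order. Let $\Pi_j$ be the orthogonal projection onto $u_j$ in $L^2(\R)$, and let $\hat v(D_2/s)$ denote the Fourier multiplier with symbol $\hat v(\eta_2/s)$. Then $S=\sum_j\delta^{2K-2}\,\Pi_j\otimes\hat v(D_2/s)^2$. The $\Pi_j$ are mutually orthogonal, so
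\[
(I-S)^{1/2}=I-\sum_j\delta^{2K-2}T_j,\qquad T_j=\Pi_j\otimes\hat v_j(D_2/s),\qquad\hat v_j=\frac{\hat v^2}{1+(1-\delta^{2K-2}\hat v^2)^{1/2}} .
\]
We have $T_j\psi_\mu=0$ unless $s_\mu\asymp s$. For every $q$, the kernel of $T_j$ is $O(s^2\br{s(x_1-\frac14)}^{-2}\br{s(x-x')}^{-q})$. Thus $g=U_\mu^{-1}T_j\psi_\mu$ satisfies, for every $q$ and some $c_\mu\in\R$,
\[
|g(y)|\lesssim\br y^{-q}\,\br{y_1\cos\theta_\mu+s_\mu^{1-\alpha}y_2\sin\theta_\mu+c_\mu}^{-2}.
\]
With $\tau=1+|\sin\theta_\mu|/\delta$, integration gives $\|\partial^\rho\hat g\|_\infty\lesssim1/\tau$. Each point $\eta$ in the spectrum of $T_j\psi_\mu$ satisfies $|\eta|\asymp s$ and differs by $O(s)e_1$ from a point in the spectrum of $\psi_\mu$. Hence $\br\xi\lesssim\tau$ on $\supp\hat g$. Since $\tau\le2/\delta$, we have $\delta^{2K-2}/\tau\lesssim\tau^{-K}$. This gives the order $(\infty,\infty,K,0)$. \qed

\subsection{Proof of Proposition \ref{prop:structure}}\label{subsec:proofstructure}

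The key step is a division lemma which loses no derivatives. For $a\in\{1,\delta\}$ put
\[
w_a(\xi)=s^{-1}+a|\xi_1|+\delta|\xi_2| .
\]

\begin{lemma}\label{lem:division}
Let $u\in C^L(\R^2)$ satisfy $|\partial^\rho u|\le w_1^K$ for $|\rho|\le L$. Then on the strip $\mathcal S=\{|\xi_1|<3\}$ we have
\[
u=s^{-K}v_0+\xi_1^Kv_1+(\delta\xi_2)^Kv_2,\qquad\|v_i\|_{W^{L,\infty}(\mathcal S)}\le C(K,L).
\]
\end{lemma}

\begin{proof}
Let $T_t$ be the Taylor polynomial of degree $L-1$ of $u$ at $(0,t)$. Choose $\phi\in C_c^\infty((-1,1))$ with $\int\phi=1$, and define for $\xi\in\mathcal S$ with $\xi_1\ne0$
\[
v(\xi)=\int T_t(\xi)\,\kappa(\xi,t)\,dt,\qquad\kappa(\xi,t)=\frac1{|\xi_1|}\phi\Big(\frac{t-\xi_2}{|\xi_1|}\Big).
\]
Then $\int\kappa\,dt=1$ and $\int|\partial_\xi^\rho\kappa|\,dt\lesssim|\xi_1|^{-|\rho|}$. If $t$ and $t'$ lie within $|\xi_1|$ of $\xi_2$ and $|\rho|\le L$, we have
\[
|\partial^\rho(u-T_t)(\xi)|\lesssim w_1(\xi)^K|\xi_1|^{L-|\rho|},\qquad
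|\partial^\rho(T_t-T_{t'})(\xi)|\lesssim w_\delta(\xi)^K|\xi_1|^{L-|\rho|},\qquad
|\partial^\rho T_{t'}(\xi)|\lesssim w_\delta(\xi)^K .
\]
The first bound is Taylor's formula. The other two follow from $w_1(0,t)\le w_\delta(\xi)$ and
\[
\partial_tT_t(\xi)=\sum_{|\rho|=L-1}\partial^\rho\partial_2u(0,t)\,\frac{(\xi-(0,t))^\rho}{\rho!}.
\]
We differentiate $u-v=\int(u-T_t)\kappa\,dt$ and $v=T_{t'}+\int(T_t-T_{t'})\kappa\,dt$, and put $t'=\xi_2$ afterwards. This gives
\begin{equation}\label{eq:div1}
|\partial^\rho(u-v)|\lesssim w_1^K|\xi_1|^{L-|\rho|},\qquad|\partial^\rho v|\lesssim w_\delta^K,\qquad|\rho|\le L .
\end{equation}
In particular, $v$ extends to a $C^{L-1}$-function in $W^{L,\infty}_{\rm loc}(\mathcal S)$ with Taylor polynomial $T_0$ at the origin. Let $\zeta\in C_c^\infty(\R^2)$ equal $1$ on the unit disc. The coefficients of $T_0$ are $O(s^{-K})$, so $s^K\zeta T_0$ is bounded in $W^{L,\infty}$. By \eqref{eq:div1} and Taylor's formula along rays,
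\begin{equation}\label{eq:div2}
|\partial^\rho(v-\zeta T_0)|\lesssim w_\delta^K\min\{1,|\xi|\}^{L-|\rho|},\qquad|\rho|\le L .
\end{equation}

It remains to divide $u-v$ and $v-\zeta T_0$. For $a\in\{1,\delta\}$, let $q$ run through $s^{-K}$, $(a\xi_1)^K$, $(\delta\xi_2)^K$, and put $\Theta_a=\sum q^2$. Then $1=\sum q\cdot(q/\Theta_a)$. Each $q/\Theta_a$ is a smooth function of $(s^{-1},a\xi_1,\delta\xi_2)\ne0$, homogeneous of degree $-K$. Its $\xi$-derivatives of order $i$ are therefore $O(a^iw_a^{-K-i})$. This is $O(w_1^{-K}|\xi_1|^{-i})$ for $a=1$, and $O(w_\delta^{-K}|\xi|^{-i})$ for $a=\delta$. By the Leibniz rule, \eqref{eq:div1}, and \eqref{eq:div2}, the functions $(u-v)q/\Theta_1$ and $(v-\zeta T_0)q/\Theta_\delta$ are bounded in $W^{L,\infty}(\mathcal S)$. Since $\delta\le1$, collecting terms proves the lemma.
\end{proof}

Now let $u_n=\hat g\,\varphi(\cdot-n)$. We claim that $u_n=s^{-K}v_{0,n}+\xi_1^Kv_{1,n}+(\delta\xi_2)^Kv_{2,n}$ with
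\[
\supp v_{i,n}\subset n+(-2,2)^2,\qquad\|v_{i,n}\|_{W^{L,\infty}}\lesssim\br{n_1}^{-K}\br{n_2}^{-K}.
\]
If $|n_1|\ge2$, take $v_{1,n}=u_n/\xi_1^K$ and $v_{0,n}=v_{2,n}=0$. If $|n_1|\le1$, apply Lemma~\ref{lem:division} to a fixed multiple of $\br{n_2}^Ku_n$, and multiply by a cutoff function which equals $1$ on $n+[-1,1]^2$. Up to powers of $2\pi i$, let $\hat P_i=\sum_{|n|_\infty\le X}v_{i,n}$. For $|\rho|\le K-1$, integrating by parts $L$ times gives
\[
|\partial^\rho P_i(y)|\lesssim\br y^{-L}\sum_{|n|_\infty\le X}\br{n_1}^{\rho_1-K}\br{n_2}^{\rho_2-K}\lesssim(\log X)^2\br y^{-L}.
\]
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:local}}\label{subsec:prooflocal}

Fix $j$. All sums over $\mu$ in this subsection run over the grid points of scale $s=2^j$. Put $E_\mu=\Omega_\mu(f_1\chi_B)$ if $Q_\mu$ meets $\partial B$, and $E_\mu=0$ otherwise. Then
\[
\Omega_\mu(f)\le\Omega_\mu(f_0)+\Omega_\mu(f_1)+E_\mu,
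\]
and it suffices to prove both estimates for each of the three terms.

\subsubsection{Estimates for the Smooth Parts}

Let $u\in\{f_0,f_1\}$. Only $O(s^2)$ of the numbers $\Omega_\mu(u)$ are non-zero. By H\"older's inequality and $r\ge\frac12$, it is enough to show
\begin{equation}\label{eq:smooth}
\sum_\mu\Omega_\mu(u)^2\lesssim(1+j)s^{-2r}.
\end{equation}
If $K=1$, one integration by parts gives $\Omega_\mu(u)\lesssim s^{-1-(1+\alpha)/2}$. The sum is then $O(s^{-1-\alpha})$, and $1+\alpha\ge2r_1$.

Let $K\ge2$, so that $r\le\min\{\beta,K-\frac12\}$. The operator $D=s^{-K}$ contributes $O(s^{1-2K})$. For the other operators, note that admissible test functions $P_k$ satisfy $\|\sum_kc_kP_k(\cdot-k)\|_{H^{K-1}}\lesssim\|c\|_{\ell^2}$. By duality, their contribution for fixed $\ell$ is at most a constant times
\[
\int|\hat u(\eta)|^2\,t^{2K}\br{\xi}^{2-2K}\,d\eta,\qquad t=|\eta|/s,\quad\xi=A_s^{-1}R_{\theta_{j,\ell}}\eta .
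\]
We have $|\xi|\ge t$ and $|\xi_2|=t\,|\sin(\arg\eta+\theta_{j,\ell})|/\delta$. Hence
\[
t^{2K}\sum_\ell\br\xi^{2-2K}\lesssim t^{2K}\sum_{n\ge1}\br{tn}^{2-2K}\lesssim\min\{t^{2K-1},t^2\}.
\]
Second differences of $u$ with step $z$ are $O(|z|^\beta)$ in $L^2$, so $\int_{|\eta|\ge2^i}|\hat u|^2\lesssim2^{-2i\beta}$. The total contribution is therefore at most a constant times
\[
\sum_{0\le i\le j}2^{(i-j)(2K-1)-2i\beta}+\sum_{i>j}2^{2(i-j)-2i\beta}\lesssim(1+j)s^{-\min\{2K-1,2\beta\}} .
\]
This proves \eqref{eq:smooth}.

\subsubsection{An Energy Estimate at the Edge}

For fixed $\mu$ we use the coordinates $y=A_sR_{\theta_\mu}(x-x_\mu)$. Write $F(y)=f_1(x)$, and let $B'$ be the image of $B$. If $Q_\mu$ meets $\partial B$, then $s^{(1+\alpha)/2}E_\mu$ is the supremum of the moduli of the integrals
\[
\mathcal I=\int_{B'}F\cdot DP\,dy .
\]
Let $\mathcal H$ be arc length on $\partial B$ in the original coordinates. We have $|\partial_1F|+\delta|\partial_2F|\lesssim s^{-1}$, and $|dy_2|+\delta|dy_1|\lesssim s^\alpha d\mathcal H$ along the edge. Removing one derivative by Green's formula yields
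\begin{equation}\label{eq:crude}
|\mathcal I|\lesssim s^{-1}+s^\alpha\mathcal H(Q_\mu).
\end{equation}
Only $O(s^{2-\alpha})$ rectangles meet $\partial B$. Two points $x,x'$ lie together in $O(s^{-\alpha}/(s^{-1}+|x-x'|))$ rectangles. A disc of radius $t$ has $\mathcal H$-measure $O(t)$. Consequently,
\[
\sum_\mu\mathcal H(Q_\mu)^2\lesssim s^{-\alpha}\iint\frac{d\mathcal H(x)\,d\mathcal H(x')}{s^{-1}+|x-x'|}\lesssim(1+j)s^{-\alpha},
\]
and \eqref{eq:crude} gives the second required estimate,
\begin{equation}\label{eq:energy}
\sum_\mu E_\mu^2\lesssim(1+j)s^{-1}.
\end{equation}

\subsubsection{A Pointwise Estimate at the Edge}

Put $\gamma=\max\{\alpha,1/\beta\}\in[\frac12,1]$ and $h=s^{-\gamma}$. Then $d=2\gamma-\alpha$ and $sh^\beta\le1$. Let $\Gamma$ parametrize $\partial B$ by arc length, and call the endpoints of its $C^\beta$ arcs {\em corners}. Cut these arcs into parameter intervals $I$ with $h\lesssim|I|\le h$ and midpoints $t_I$. There are $O(s^\gamma)$ of them. For given $\ell$, let $e=R_{\theta_{j,\ell}}^{-1}e_1$, $e^\perp=R_{\theta_{j,\ell}}^{-1}e_2$, and
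\[
\tau_I=1+sh\,|e\cdot\Gamma'(t_I)|,\qquad a_I=s^\alpha h/\tau_I .
\]
From $1\le\tau_I\le2s^{1-\gamma}$, $\beta\le2$, and $\beta\gamma\ge1$ we get
\begin{equation}\label{eq:absorb}
s^{-1}\le\delta\le2a_I\le2,\qquad s^{-1}+h/\tau_I\lesssim\tau_I^{-\beta},\qquad s^{-\beta}\lesssim a_I\tau_I^{-\beta}.
\end{equation}
Along the curve, $y_1'=s\,e\cdot\Gamma'$. Let $I^*$ be the $h$-neighborhood of $I$ within its arc. On $I^*$, the function $hy_1'$ varies by $O(sh^\beta)=O(1)$. Hence there is a constant $C_0\ge4$ such that
\begin{equation}\label{eq:mono}
\tau_I/(2h)\le|y_1'|\le2\tau_I/h\quad\text{on }I^*,\qquad\text{whenever }\tau_I\ge C_0 .
\end{equation}
In all cases, the part of $I$ on which $|y_1|<1$ has length $O(h/\tau_I)$. Write $I\sim\mu$ if $\Gamma(I)$ meets $Q_\mu$. Then $s^\alpha\mathcal H(Q_\mu)\lesssim\sum_{I\sim\mu}a_I$. We call a pair $I\sim\mu$ {\em exceptional} if $I^*$ contains a corner at which $|y_1|<1$.

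\begin{lemma}\label{lem:edge}
We have
\[
s^{(1+\alpha)/2}E_\mu\lesssim\sum_{I\sim\mu}\big(a_I^K+a_I\tau_I^{-\beta}\big)+\sum_{I\sim\mu\ \mathrm{exceptional}}a_I .
\]
\end{lemma}

\begin{proof}
We may assume that $I\sim\mu$ for at least one $I$. For $D=s^{-K}$, the bound follows from \eqref{eq:absorb}. Let $D=\delta^i\partial_1^n\partial_2^i$ with $n+i=K$. If $n\le1$, the argument for \eqref{eq:crude} gains the factor $\delta^{K-1}$, and \eqref{eq:absorb} gives $|\mathcal I|\lesssim\sum_{I\sim\mu}a_I^K$.

Let $n\ge2$ and $G=\partial_2^iP$, so that $\|G\|_{C^{n-1}}\le1$. By Green's formula,
\[
\delta^{-i}\mathcal I=\oint_{\partial B'}F\,\partial_1^{n-1}G\,dy_2-\int_{B'}\partial_1F\,\partial_1^{n-1}G\,dy .
\]
In the area integral we insert $\partial_1F(y)=\partial_1F(0,y_2)+O(s^{-\beta})$ and apply Green's formula to the main term once more. This shows that it is $O(s^{-\beta}+s^{-1}\sum_{I\sim\mu}a_I)$, which is acceptable by \eqref{eq:absorb}.

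We turn to the line integral. Let $I\sim\mu$ be non-exceptional with $\tau=\tau_I\ge C_0$, and write $a=a_I$. By \eqref{eq:mono}, exactly one component $J$ of the parameter set $\{|y_1|<1\}$ meets $I$. It lies in $I^*$ and has length $O(h/\tau)$. On $J$ the curve is a graph $y_2=H(y_1)$, $-1<y_1<1$, with $H'=\delta\,(e^\perp\cdot\Gamma')/(e\cdot\Gamma')$. As $|e\cdot\Gamma'|\asymp\tau/(sh)$, we have along this graph
\[
|H'|\lesssim a,\qquad\osc H'\lesssim\delta\Big(\frac{sh}\tau\Big)^2\Big(\frac h\tau\Big)^{\beta-1}\le a\tau^{-\beta},\qquad\osc F\lesssim\frac h\tau\lesssim\tau^{-\beta}.
\]
For $0\le m\le n-1$ put $Z_m=\int_{-1}^1(\partial_1^{n-1-m}\partial_2^mG)(y_1,H(y_1))\,dy_1$. If $m\le n-2$, the function $(\partial_1^{n-2-m}\partial_2^mG)(y_1,H(y_1))$ vanishes at $y_1=\pm1$. Integrating its derivative gives
\[
Z_m=-H'(0)Z_{m+1}+O(a\tau^{-\beta}).
\]
Since $|Z_{n-1}|\lesssim1$, it follows that $|Z_0|\lesssim a^{n-1}+a\tau^{-\beta}$. Freezing $F$ and $H'$, we obtain
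\[
\Big|\int_JF\,\partial_1^{n-1}G\,dy_2\Big|\lesssim a|Z_0|+a\tau^{-\beta}\lesssim a^n+a\tau^{-\beta}.
\]
After multiplication by $\delta^i\lesssim a^i$, this is $O(a^K+a\tau^{-\beta})$.

Two such components are equal or disjoint. The rest of the line integral comes from intervals $I\sim\mu$ which are exceptional or satisfy $\tau_I<C_0$. Each of them contributes $O(a_I)$, and in the second case $a_I\lesssim a_I\tau_I^{-\beta}$.
\end{proof}

\subsubsection{Summation}

Let $T$ be dyadic with $1\le T\le2s^{1-\gamma}$. For fixed $I$, there are $O(Ts^{\gamma-\alpha})$ directions $\ell$ with $T\le\tau_I<2T$. For each of them, $\Gamma(I)$ has extent $O(T)$ in $y_1$ and $O(1)$ in $y_2$, so it meets $O(T)$ rectangles. Only $O(1)$ of these give exceptional pairs, and this happens only for $O(1)$ intervals $I$. For $2/(1+\beta)\le q\le1$, Lemma~\ref{lem:edge} and the subadditivity of $t\mapsto t^q$ therefore give
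\[
\sum_\mu E_\mu^q\lesssim s^{d-q(1+\alpha)/2}\sum_T\Big[T^2\Big(\frac{s^{\alpha-\gamma}}T\Big)^{Kq}+T^2\Big(\frac{s^{\alpha-\gamma}}{T^{1+\beta}}\Big)^q+\frac T{s^\gamma}\Big(\frac{s^{\alpha-\gamma}}T\Big)^q\Big].
\]
The second and third terms in the bracket are $O(s^{(\alpha-\gamma)q})$, because $q(1+\beta)\ge2$ and $T\le2s^\gamma$. The first term is a power of $T$, so it is largest at an end of the range. At $T=1$ it is at most $s^{(\alpha-\gamma)q}$, and at $T=2s^{1-\gamma}$ it is $O(s^{2-2\gamma}\delta^{Kq})$. With \eqref{eq:rK} we arrive at
\begin{equation}\label{eq:lq}
\sum_\mu E_\mu^q\lesssim(1+j)\Big(s^{d-q(1+d)/2}+s^{(2-\alpha)(1-q(1+r_K)/2)}\Big).
\end{equation}

If $r\ge1$, we take $q=p$, which is allowed since $r\le1/d\le\beta$. Both exponents in \eqref{eq:lq} are then non-positive, as required.

If $r<1$, we take $q=1$. The first exponent is $(d-1)/2$. The second equals $(1/r_1-1)/2$ for $K=1$ and is non-positive for $K\ge2$. Thus $\sum_\mu E_\mu\lesssim(1+j)s^{(1/r-1)/2}$. Since $(2-p)(1/r-1)/2=p-1$, H\"older's inequality and \eqref{eq:energy} give
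\[
\sum_\mu E_\mu^p\le\Big(\sum_\mu E_\mu\Big)^{2-p}\Big(\sum_\mu E_\mu^2\Big)^{p-1}\lesssim1+j .
\]
This proves Theorem~\ref{thm:local}. \qed

\subsection{Proof of Theorem \ref{thm:tight}}\label{subsec:prooftight}

We perturb the identity by a shift towards finer scales. This device goes back to the wavelet counterexamples of Tchamitchian and Lemari\'e, see \cite{MC97}. Here the shift also branches in direction.

Let $\|g\|_2=1$, with $\hat g$ smooth and supported in the disc of radius $\frac14$ about $(1,0)$. Fix $f\in C_c^\infty((0,1)^2)$ with $\ip fg=1$. For a large integer $q$ put $e_{n,\ell}=U_{qn,\ell,0}\,g$, where $n\ge0$ and $0\le\ell<\nu_{qn}$. These functions have disjoint spectra, so they are orthonormal, and $e_{0,0}=g$. Call $e_{n+1,\ell'}$ a child of $e_{n,\ell}$ if $\theta_{q(n+1),\ell'}\in[\theta_{qn,\ell},\theta_{qn,\ell}+\pi/\nu_{qn})$. Let $V$ map each $e_{n,\ell}$ to the normalized sum of its $\nu_{q(n+1)}/\nu_{qn}$ children, and let $V=0$ on the orthogonal complement of all $e_{n,\ell}$. Then $\|V\|=1$. With $T=I-cV$, the functions $m_\mu=T\psi_\mu$ form a frame with bounds $(1\mp c)^2$.

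The spectrum of $\psi_\mu$, $\mu=(j,\ell_0,k)$, meets that of at most $C_1$ functions $e_{n,\ell}$. For these, $2^{qn}\asymp s$ and the angles differ by $O(\delta)$ modulo $\pi$. Hence $U_{j,\ell_0,0}^{-1}e_{n,\ell}$ and $U_{j,\ell_0,0}^{-1}Ve_{n,\ell}$ have Fourier transforms in a bounded subset of $C_c^\infty$, supported where $|\eta|\asymp s$, with constants depending on $q$. In particular, $\ip{\psi_\mu}{e_{n,\ell}}$ decays faster than any power of $\br k$. This compensates the factor $\br k^{|\rho|}$ which the translation by $k$ causes in \eqref{eq:mol}. So the functions $V\psi_\mu=\sum_{n,\ell}\ip{\psi_\mu}{e_{n,\ell}}Ve_{n,\ell}$, and with them the $m_\mu$, are molecules of infinite order.

Let $e_{i,\ell_i}$, $0\le i\le n$, be the chain of ancestors ending at $e_{n,\ell}$. The Neumann series for $T^{-1}$ gives
\[
\ip{T^{-1}f}{e_{n,\ell}}=c^n\nu_{qn}^{-1/2}\Big(1+\sum_{i=1}^nc^{-i}\nu_{qi}^{1/2}\ip f{e_{i,\ell_i}}\Big).
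\]
We have $\nu_{qi}\le2^{qi}$ and $|\ip f{e_{i,\ell_i}}|\le C2^{-qi}$ with $C$ independent of $q$. For large $q$, the bracket therefore has modulus at least $\frac12$.

Let $N=\lfloor\nu_{qn}/(2C_1)\rfloor$. A combination $w$ of $N$ curvelets is orthogonal to at least half of the $e_{n,\ell}$ of level $n$. Hence
\[
\|f-Tw\|_2^2\ge(1-c)^2\|T^{-1}f-w\|_2^2\ge\tfrac18(1-c)^2c^{2n}.
\]
Every combination of $N$ of the $m_\mu$ has the form $Tw$. Since $N\asymp2^{qn(1-\alpha)}$ for large $n$, the theorem follows once $q$ is so large that $2^{q(1-\alpha)r}c^2>1$. \qed

\end{document}
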